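\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Ihom}{\Ind_{\rm hom}}
\newcommand{\Irad}{\Ind_{\rm rad}}

\begin{document}

\title[The homological index by one-parameter families]
{The homological index of a 1-form by one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

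\begin{abstract}
We give a short proof of the theorem of W.~Ebeling, S.~M.~Gusein-Zade and
J.~Seade that the homological index of a holomorphic 1-form obeys the law of
conservation of number and equals the topological index on an isolated
complete intersection singularity. Both assertions follow from computing the
rank of a module over $\bC\{t\}$. No resolutions of the modules of
differential forms and no determinantal formula for the index are needed.
We also derive the consequences for the generalized Milnor number.
\end{abstract}

\maketitle

\section{Introduction}

The homological index of a holomorphic 1-form on an isolated singularity was
introduced by W.~Ebeling, S.~M.~Gusein-Zade and J.~Seade \cite{EGS}, following
the work of X.~G\'omez-Mont on vector fields \cite{Go}. Their main result
(\cite{EGS}, Theorem 3.2) has three parts. The homological index is the usual
index at a smooth point, it is conserved under deformations of the form, and on
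a complete intersection it equals the topological index of \cite{EG}.

In \cite{EGS} the conservation law is taken from a general theorem of
L.~Giraldo and X.~G\'omez-Mont \cite{GG}. For a complete intersection the form
is then deformed to the differential of a function. Results of G.-M.~Greuel
\cite{Gr} show that only one cohomology group survives and that its dimension
is the colength of a determinantal ideal. A further theorem identifies this
colength with the index (\cite{Gr, EG}). Later treatments work with
resolutions. A.~G.~Aleksandrov \cite{Al} uses those of Lebelt and Cousin.
E.~Gorsky and S.~M.~Gusein-Zade \cite{GGZ}, who treat collections of forms, use
Eagon--Northcott complexes together with \cite{GG} and the determinantal
formula. For vector fields, H.-Ch.~Graf von Bothmer, W.~Ebeling and
X.~G\'omez-Mont \cite{BEG} resolve the complex of forms by a double complex of
free modules, deform the latter to the Milnor fibre, and apply \cite{GG}.

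Our approach is closest to that of \cite{BEG}, but we deform the complex of
forms itself. Over a disc with coordinate $t$ its Euler characteristic is an
alternating sum of ranks, provided only that its terms have no $t$-torsion
(Lemma~\ref{rank}). If the form moves and the variety is fixed, this condition
is evident and one gets the conservation law. If a complete intersection moves
to its Milnor fibre, the condition follows from a short induction
(Lemma~\ref{torsion}) and one gets the equality of the indices. Thus the
reduction to exact forms, the computation of the individual cohomology groups
and the determinantal formula all drop out.

The techniques behind the two lemmas are classical, and our contribution is
the observation that they suffice. The rank argument is familiar from the
study of smoothings (see, e.g., \cite{GL}). The induction is the one behind the
de Rham lemma and the depth estimates for relative forms (\cite{Gr}, \S1; see
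also \cite{Sa}). Both lemmas are proved in full from textbook facts. The last
section follows the ideas of \cite{EGS} and is included to make the
applications self-contained.

\section{Topological indices of 1-forms}

Throughout, $(V,0)\subset(\bC^N,0)$ is a germ of a complex analytic variety of
pure dimension $n\ge1$, smooth outside the origin, and $\omega$ is a 1-form
without zeroes on $V\setminus\{0\}$. We fix a sufficiently small closed ball
$B$ around the origin, with boundary $S$, and denote by $K=V\cap S$ the link.
The usual index $\ind_x\omega$ of a form $\sum A_i\,dx_i$ at an isolated zero
$x$ on a manifold is the local degree of the map $(A_1,\dots,A_n)$.

Suppose first that $V$ is a complete intersection, defined by
$f=(f_1,\dots,f_k)$ with $N=n+k$. Let $W$ be the manifold of $(k+1)$-frames in
the dual of $\bC^N$. The group $H_{2n-1}(W)\cong\bZ$ is generated by the sphere
of frames $(\sum_{i\le n}a_i\,dx_i,\,dx_{n+1},\dots,dx_N)$, $\|a\|=1$. Hence a
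map from a closed oriented $(2n-1)$-manifold to $W$ has a degree.

\begin{definition}[\cite{EG}]
The {\em index} $\Ind\omega$ is the degree of
$\Phi_\omega=(\omega,df_1,\dots,df_k)\colon K\to W$.
\end{definition}

We recall why this degree counts zeroes (cf.\ \cite{EG}, Proposition 3).

\begin{proposition}\label{degree}
Let $Y$ be a compact $2n$-dimensional submanifold with boundary of a fibre of
$f$, containing no critical points of $f$. Let $\eta$ be a continuous 1-form
whose restriction to $Y$ has finitely many zeroes, none of them on
$\partial Y$. Then the degree of $\Phi_\eta$ on $\partial Y$ is
$\sum_x\ind_x\eta|_Y$.
\end{proposition}

\begin{proof}
The map $\Phi_\eta$ is defined on $Y$ outside the zeroes, so its degree on
$\partial Y$ is the sum of its degrees on small spheres around them. Near a
zero take $f_1,\dots,f_k$ as the last $k$ coordinates. This does not affect the
degree, because $GL_N(\bC)$ is connected. Now deform the last $k$ coefficients
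of $\eta$ linearly to zero. By the choice of the generator, the resulting map
has degree $\ind_x\eta|_Y$.
\end{proof}

Let $v$ be a sufficiently small regular value of $f$, and let
$F=f^{-1}(v)\cap B$ be the Milnor fibre. Its boundary is isotopic to $K$ within
the domain of $\Phi_\omega$. So, if $\omega|_F$ has finitely many zeroes,
\begin{equation}\label{count}
\Ind\omega=\sum_{x\in F}\ind_x\omega|_F\,.
\end{equation}

The next index is defined for arbitrary $V$ and is used only in
Section~\ref{milnor}.

\begin{definition}[\cite{EGS}]
Choose a continuous 1-form $\eta$ on $(V\cap B)\setminus\{0\}$ with finitely
many zeroes, equal to $\omega$ near $K$ and to
$\omega_{\rm rad}=\sum\bar x_i\,dx_i$ near the origin. The {\em radial index}
is $\Irad\omega=(-1)^n+\sum_{x\ne0}\ind_x\eta$.
\end{definition}

This number depends only on the homotopy class of $\omega$ as a nowhere
vanishing section of $T^*V$ over $K$.

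\section{The homological index in families}

From now on $\omega$ is holomorphic. We use the following fact of linear
algebra.
\begin{itemize}
\item[$(*)$] If $\alpha$ belongs to a basis of a free module, then the kernel
of multiplication by $\alpha$ in the exterior algebra equals its image.
\end{itemize}
It shows that the complex of coherent sheaves
\begin{equation}\label{complex}
0\to\cO_V\xrightarrow{\wedge\omega}\Omega^1_V\xrightarrow{\wedge\omega}
\cdots\xrightarrow{\wedge\omega}\Omega^n_V\to0
\end{equation}
is exact outside the origin. Its cohomology at the origin is therefore finite
dimensional.

\begin{definition}[\cite{EGS}]
The {\em homological index} of $\omega$ is
$$
\Ihom(\omega;V,0)=\sum_{p=0}^n(-1)^{n-p}
\dim_\bC H^p(\Omega^\bullet_{V,0},\wedge\omega)\,.
$$
\end{definition}

Here is the main theorem of \cite{EGS}, with an explicit meaning given to the
closeness of two forms.

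\begin{theorem}\label{main}
Let $\omega$ be a holomorphic 1-form on $(V,0)$ without zeroes outside the
origin.
\begin{itemize}
\item[(i)] If $V$ is smooth, then $\Ihom(\omega;V,0)=\ind_0\omega$.
\item[(ii)] Let $\omega'$ be a 1-form on $V$, holomorphic near $V\cap B$, such
that $\|\omega'-\omega\|<\|\omega\|$ on $T_xV$ for all $x\in K$. Then $\omega'$
has finitely many zeroes on $(V\cap B)\setminus\{0\}$ and, summing over them,
$$
\Ihom(\omega;V,0)=\Ihom(\omega';V,0)+\sum_{x}\Ihom(\omega';V,x)\,.
$$
\item[(iii)] If $(V,0)$ is a complete intersection, then
$\Ihom(\omega;V,0)=\Ind\omega$.
\end{itemize}
\end{theorem}

Let $T\subset\bC$ be an open disc with coordinate $t$, let $U$ be an open
neighbourhood of $B$, and let $X\subset U\times T$ be the complex subspace
defined by some functions $g_j(x,t)$. We denote its fibre over $c\in T$ by
$X_c$. The sheaf $\Omega^1_{X/T}$ is the quotient of $\bigoplus_i\cO_X\,dx_i$
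by the differentials of the $g_j$ with respect to $x$, and $\Omega^p_{X/T}$ is
its $p$-th exterior power. This presentation shows that
$\Omega^p_{X/T}/(t-c)\Omega^p_{X/T}=\Omega^p_{X_c}$.

We call a point of $X$ {\em regular} if, near it, $X$ is a manifold of
dimension $n+1$ and $t$ is a submersion. We call a value $c\in T$ {\em good} if
multiplication by $t-c$ is injective on the stalks of
$\Omega^0_{X/T},\dots,\Omega^n_{X/T}$ at all points of $X_c\cap B$. At a
regular point these stalks are free and injectivity is automatic.

\begin{lemma}\label{rank}
Let $\theta$ be a section of $\Omega^1_{X/T}$. Suppose that all points of
$X\cap(S\times T)$ are regular and that $\theta$ vanishes at none of them. Then
for good $c$ the complex \eqref{complex} of the form $\theta|_{X_c}$ is exact
at all but finitely many points of $X_c\cap B$, and the sum
$$
\sum_{x\in X_c\cap B}\Ihom(\theta|_{X_c};X_c,x)
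$$
is the same for all good $c$.
\end{lemma}

\begin{proof}
Let $\cH^p$ be the cohomology sheaves of the complex
$$
0\to\cO_X\xrightarrow{\wedge\theta}\Omega^1_{X/T}\xrightarrow{\wedge\theta}
\cdots\xrightarrow{\wedge\theta}\Omega^n_{X/T}\to0\,.
$$
They are coherent, and by $(*)$ their supports do not meet $S\times T$.
Restrict them to $(B\setminus S)\times T$. The supports are then proper over
$T$, and their fibres are finite, being compact analytic subsets of an open
ball. The direct image of a coherent sheaf under a finite map is coherent
(\cite{GR}, Chapter 3). So each $t_*\cH^p$ is a coherent sheaf on $T$, and the
rank $r_p$ of its stalk $H^p=\bigoplus_x\cH^p_{(x,c)}$ over $\bC\{t-c\}$ does
not depend on $c$. A finitely generated module over this ring is the sum of a
free module and a finite dimensional one. Hence
$$
\dim\coker(t-c\mid H^p)-\dim\ker(t-c\mid H^p)=r_p\,.
$$
If $c$ is good, multiplication by $t-c$ embeds the complex into itself along
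$X_c\cap B$, with quotient $(\Omega^\bullet_{X_c},\wedge\theta)$. The long
exact cohomology sequence gives, for all $p\in\bZ$,
$$
0\to\coker(t-c\mid H^p)\to\bigoplus_{x\in X_c\cap B}
H^p(\Omega^\bullet_{X_c,x},\wedge\theta)\to\ker(t-c\mid H^{p+1})\to0\,.
$$
The middle term is thus finite dimensional, and the sum in question equals
$\sum_p(-1)^{n-p}r_p$.
\end{proof}

For the second lemma we need two basic properties of the depth of finitely
generated modules over a Noetherian local ring (\cite{BH}, Propositions 1.2.13
and 1.2.9).
\begin{itemize}
\item[(a)] The support of a non-zero submodule of $M$ has dimension at least
$\depth M$.
\item[(b)] If $M'\subset M$, then
$\depth M/M'\ge\min(\depth M,\ \depth M'-1)$.
\end{itemize}

\begin{lemma}\label{torsion}
Let $f=(f_1,\dots,f_k)$ define an isolated complete intersection singularity of
dimension $n$, let $v\in\bC^k$, and let $X=\{(x,t):f(x)=tv\}$. Then
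multiplication by $t$ is injective on $\Omega^p_{X/T,0}$ for $p\le n$.
\end{lemma}

\begin{proof}
We work with germs at the origin. The space $X$ is a complete intersection of
dimension $n+1$, so $\depth\cO_X=n+1$. Let $\Sigma\subset X$ be the set where
$df_1,\dots,df_k$ are linearly dependent. Points outside $\Sigma$ are regular.
Since $\Sigma\cap\{t=0\}\subset\{0\}$, one has $\dim\Sigma\le1$.

For $0\le j\le k$ let $M^p_j$ be the $p$-th exterior power of
$\bigoplus_i\cO_X\,dx_i/\langle df_1,\dots,df_j\rangle$, so that
$M^p_k=\Omega^p_{X/T}$. We show by induction on $j+p$ that
$$
\depth M^p_j\ge n+1-p\qquad(0\le p\le n)\,.
$$
If $j=0$ or $p=0$, the module is free. Otherwise consider the exact sequence
$$
M^{p-1}_j\xrightarrow{\wedge df_j}M^p_{j-1}\longrightarrow M^p_j
\longrightarrow0\,.
$$
By $(*)$ the kernel of the first map is supported in $\Sigma$. Since
$\depth M^{p-1}_j\ge n+2-p\ge2$, this kernel is zero by (a). Now (b) gives the
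required inequality.

In particular $\depth M^p_k\ge1$. The kernel of $t$ on $M^p_k$ is supported in
$\Sigma\cap\{t=0\}\subset\{0\}$, so it is zero by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) Take $X=V\times T$ and $\theta=\omega+t(\omega'-\omega)$, where $T$ is a
disc around $0$ of radius slightly greater than $1$. As $K$ is compact,
$\theta$ has no zeroes on $K\times T$. Every $c$ is good. Indeed,
$\Omega^p_{X/T}$ is the quotient of a free $\cO_{U\times T}$-module by
relations $\rho_j$ which do not involve $t$. If
$(t-c)\sigma=\sum a_j(x,t)\rho_j$, then $\sum a_j(x,c)\rho_j=0$, and so
$$
\sigma=\sum_j\frac{a_j(x,t)-a_j(x,c)}{t-c}\,\rho_j
$$
is itself a relation. Now apply Lemma~\ref{rank} to $c=0$ and $c=1$.

\smallskip
(i) Let $V=\bC^n$ and $\omega=\sum A_i\,dx_i$. Apply (ii) to
$\omega'=\sum(A_i-a_i)\,dx_i$, where $a$ is a small regular value of
$(A_1,\dots,A_n)$. This form has $\ind_0\omega$ zeroes in $B$. At each of them
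its complex is the Koszul complex of the local coordinates $A_i-a_i$, whose
only cohomology is $\bC$ in degree $n$. So each zero contributes $1$.

\smallskip
(iii) Take $T=\{|t|<2\}$, $X=\{f(x)=tv\}$, and let $\theta$ be given by a
holomorphic extension of $\omega$ to $U$. Here $v$ is a regular value of $f$,
so small that $\omega,df_1,\dots,df_k$ are linearly independent at all $x\in S$
with $\|f(x)\|\le2\|v\|$. Then Lemma~\ref{rank} applies. The fibres over $0$
and $1$ meet $B$ in $V\cap B$ and in the Milnor fibre $F$. All their points are
regular, except possibly the origin of $V$, which is covered by
Lemma~\ref{torsion}. Hence $0$ and $1$ are good, $\omega|_F$ has finitely many
zeroes, and by (i) and \eqref{count}
\[
\Ihom(\omega;V,0)=\sum_{x\in F}\Ihom(\omega|_F;F,x)
=\sum_{x\in F}\ind_x\omega|_F=\Ind\omega\,.\qedhere
\]
\end{proof}

\begin{remark}
The proof explains why the complex \eqref{complex} stops in degree $n$. For a
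singular hypersurface and $v\ne0$, the module $\Omega^{n+1}_{X/T,0}$ is
isomorphic to the Milnor algebra of $f$, on which $t$ is nilpotent. So
Lemma~\ref{torsion} fails for $p=n+1$.
\end{remark}

\section{The generalized Milnor number}\label{milnor}

We now deduce Proposition 4.1 and Theorem 4.3 of \cite{EGS}, together with the
comparison with the Milnor number.

\begin{proposition}
The number $\nu(V,0)=\Ihom(\omega;V,0)-\Irad\omega$ is the same for all
holomorphic 1-forms $\omega$ with an isolated singular point at the origin.
For a complete intersection it is the Milnor number
$\mu(V,0)=(-1)^n(\chi(F)-1)$.
\end{proposition}

\begin{proof}
Forms $\omega$ and $\omega'$ as in Theorem~\ref{main}(ii) are homotopic over
$K$ through nowhere vanishing forms. Therefore
$\Irad\omega=\Irad\omega'+\sum_{x\ne0}\ind_x\omega'$. By (i) and (ii) they give
the same value of $\nu$.

Given two forms $\omega_0$ and $\omega_1$ with isolated singular points, put
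$\omega_s=(1-s)\omega_0+s\omega_1$. The complement of a finite set in $\bC$ is
connected, so it suffices to show that $\omega_s$ has an isolated singular
point for all but finitely many $s$. This means that
$Q_s=\Omega^n_{V,0}/\omega_s\wedge\Omega^{n-1}_{V,0}$ is finite dimensional.
Let $l=\dim Q_0$ and let $\fm$ be the maximal ideal of $\cO_{V,0}$. The space
$Q_s/\fm^{l+1}Q_s$ is the cokernel of a finite matrix depending polynomially on
$s$. Its dimension is at most $l$ for $s=0$, hence for all but finitely many
$s$. For these $s$ the chain
$Q_s\supset\fm Q_s\supset\dots\supset\fm^{l+1}Q_s$ is not strictly decreasing,
and $\fm^lQ_s=0$ by Nakayama's lemma.

Let $V$ be a complete intersection. Proposition~\ref{degree}, applied to the
part of $V$ between two small spheres, gives
$\Ind\omega-\Ind\omega_{\rm rad}=\Irad\omega-(-1)^n$. Applied to $F$, together
with the Poincar\'e--Hopf theorem, it gives
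$\Ind\omega_{\rm rad}=(-1)^n\chi(F)$. The last assertion now follows from
Theorem~\ref{main}(iii).
\end{proof}

\begin{theorem}
If $(C,0)$ is a reduced curve singularity, then
$\nu(C,0)=\dim_\bC\Omega^1_{C,0}/d\cO_{C,0}$.
\end{theorem}

\begin{proof}
For a linear map $u$ with finite dimensional kernel and cokernel put
$\iota(u)=\dim\coker u-\dim\ker u$. If two of the numbers $\iota(u)$,
$\iota(u')$, $\iota(uu')$ are defined, then so is the third, and
$\iota(uu')=\iota(u)+\iota(u')$.

As in \cite{EGS}, we pass to the normalization. The pull-back maps on functions
and on 1-forms have finite dimensional kernels and cokernels, and they commute
both with $\wedge\omega$ and with $d$. Hence $\iota(\wedge\omega)-\iota(d)$ is
the same on $C$ as on its normalization. On the $i$-th component of the
normalization one has $\iota(d)=-1$ and $\iota(\wedge\omega)=m_i$, the order of
vanishing of $\omega$. Since the kernel of $d$ on $\cO_{C,0}$ is $\bC$, we get
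$$
\Ihom(\omega;C,0)-\bigl(\dim\Omega^1_{C,0}/d\cO_{C,0}-1\bigr)=\sum_i(m_i+1)\,.
$$
On the $i$-th component the forms $\omega$ and $\omega_{\rm rad}$ have winding
numbers $m_i$ and $-1$. The right hand side is therefore $\Irad\omega+1$.
\end{proof}

\end{document}
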